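\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmstar}{Theorem}
\newtheorem*{corstar}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\strC}{\mathcal C}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tg}{Tg}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Dff}{Diff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Symmetry and fusion loop-spin structures]
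{The symmetry needed to identify fusion loop-spin structures with string structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $\Gamma$ of reparameterizations of the circle, we show that
$\Gamma$-symmetric fusion loop-spin structures correspond bijectively to
string structures on every manifold if and only if there are three points
of the circle each of which is cut off from the other two by a
$\Gamma$-translate of the pair of fusion points. No smoothness is assumed.
A group of rotations has this property unless it consists of quarter turns,
and with a coherence condition the rotation of order three already gives an
equivalence of categories. The compatibility conditions of Kottke and
Melrose do not meet the criterion, and their classification fails as it is
stated. Nevertheless every string class has a lithe representative which is
equivariant under all reparameterizations.
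\end{abstract}

\maketitle

\section*{Introduction}

A spin structure on the free loop space of a spin manifold $M$ carries less
information than a string structure on $M.$ Witten \cite{Witten} asked in
addition for equivariance under the rotation of loops, and Stolz and
Teichner \cite{ST} introduced the fusion of loops along a common half.
Waldorf \cite{W-exist} proved that fusion loop-spin structures exist exactly
when $M$ is string. In order to obtain a bijection, Kottke and Melrose
\cite{KM} also required a strong form of smoothness, called litheness, and
an action of all reparameterizations. Waldorf \cite{W-equiv} required
instead equivariance under all thin homotopies, induced by a connection, and
obtained an equivalence of categories in dimensions $n=3$ and $n>4.$ For
circle bundles, equivariance can be traded for a second product on loops,
the figure-of-eight \cite{KM-lf,KM-bi}. Here we determine exactly which
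groups of reparameterizations suffice. They can be as small as $\bbZ_3.$

Let $M$ be a connected manifold, not necessarily compact, let $G$ be a
compact, connected and simply connected Lie group, and fix a level
$\lambda\in H^3(G).$ Cohomology is integral unless stated otherwise. Since
$G$ is 2-connected, a principal $G$-bundle $\pi_F:F\longrightarrow M$ gives
an exact sequence
\[
0\longrightarrow H^3(M)\longrightarrow H^3(F)\longrightarrow H^3(G)
\longrightarrow H^4(M),
\]
so the set of string classes
\[
\strC(F)=\{\sigma\in H^3(F);\ \sigma\text{ restricts to }\lambda
\text{ on the fibers}\}
\]
is empty or a torsor over $H^3(M).$ The main example is the spin frame
bundle in dimension $n\ge3,$ with $\lambda$ corresponding to $\frac12p_1.$
Then $\strC(F)$ is the set of equivalence classes of string structures, by
Redden \cite{Redden}.

The precise definitions are in \S\ref{S:fusion} and \S\ref{S:loopspin}.
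Briefly, a fusion loop-spin structure is a continuous lift of $\cL F$ to the
central extension of $\cL G$ at level $\lambda,$ with a fusion isomorphism.
Fusion cuts loops at the two points $0,\pi\in\bbS=\bbR/2\pi\bbZ.$ It
trivializes the second difference of the bundle under two changes of a loop
made on opposite sides of the cut. The structure is $\Gamma$-\emph{symmetric}
if $\Gamma$ acts on it and preserves this trivialization whenever it is
defined both before and after the action. As in \cite{KM}, equivalences are
required to respect fusion and the loop group action, but not
reparameterization. Unlike those of \cite{KM}, they are only required to be
continuous.

A \emph{cut} of $\Gamma$ is a pair $r(\{0,\pi\})$ with $r\in\Gamma.$ It
\emph{isolates} one point from two others if the first lies in one of the
complementary open arcs and the other two lie in the other arc. We call
$\Gamma$ \emph{separating} if there are three points each of which is
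isolated from the other two by some cut of $\Gamma.$

\begin{thmstar}
Let $\Gamma$ be a group of orientation-preserving bi-Lipschitz
homeomorphisms of $\bbS,$ for instance any subgroup of $\Dff^+(\bbS).$
\begin{enumerate}
\item[(i)] If $\Gamma$ is separating then, for all $M,$ $G,$ $\lambda$ and
$F,$ the Dixmier-Douady class is an $H^3(M)$-equivariant bijection from the
equivalence classes of $\Gamma$-symmetric fusion loop-spin structures onto
$\strC(F).$
\item[(ii)] If $\Gamma$ is not separating and $M=\bbT^n,$ $n\ge3,$ then each
element of $\strC(F)$ is the Dixmier-Douady class of infinitely many
inequivalent $\Gamma$-symmetric fusion loop-spin structures.
\item[(iii)] Every element of $\strC(F)$ is represented by a structure which
is $\Gamma$-symmetric for all $\Gamma$ and is fusive in the sense of
\cite{KM}, so lithe and equivariant under all reparameterizations.
\item[(iv)] If $\Gamma$ is the group of rotations of odd order $k\ge3,$ then
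the coherent $\Gamma$-symmetric structures, with homotopy classes of
$\Gamma$-equivariant equivalences, form a groupoid equivalent to the
groupoid $\Str(F)$ of string structures.
\end{enumerate}
\end{thmstar}

Coherence is the pointwise condition of Definition~\ref{D:sym}, and
$\Str(F)$ is recalled in \S\ref{S:odd}.

Three distinct diameters divide the circle into six arcs, and points chosen
in alternate arcs are isolated from each other in the required way. On the
other hand a separating group must have at least three cuts. This gives the
following.

\begin{corstar}
For a group $\Gamma$ of rotations, the bijection in \textup{(i)} holds on
all manifolds if and only if $\Gamma$ is not contained in the group $\bbZ_4$
of quarter turns.
\end{corstar}

In particular Witten's circle action suffices, as does a single rotation of
order three, while one of order four does not. Part (iv) replaces the thin
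homotopies, the smoothness and the connection in the topological equivalence
of \cite{W-equiv} by an action of $\bbZ_3,$ and by the Corollary no smaller
group of rotations can do this. We also classify the structures with no
symmetry at all, and find that fusion alone is enough when $H_1(M)=0$
(Proposition~\ref{P:torsor}).

In \cite{KM} all reparameterizations act, but compatibility with fusion is
imposed only for those which fix $0$ and $\pi.$ These have a single cut, and
we show in Proposition~\ref{P:KM} that the main theorem of \cite{KM} does
not hold as stated. Parts (i) and (iii) restore its conclusion, for
continuous equivalence, once compatibility with any separating group is
added. The results of \cite{W-equiv} are not affected. We make no claim
about classification up to lithe isomorphism, and we classify up to
\emph{equivariant} isomorphism only for the groups in (iv).

Fusion bundles and their symmetries are introduced in \S\ref{S:fusion}. In
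\S\ref{S:three} we show that three cuts force the class of a fusion bundle
to come from $H^3(M).$ A description of transgression in which all
transition functions are holonomies is given in \S\ref{S:hol}, and is used
in \S\ref{S:loopspin} to prove (i) and (iii). Part (ii) and the
counterexamples to \cite{KM} are in \S\ref{S:fail}, and part (iv) is proved
in \S\ref{S:odd}. The appendix contains the multiplicative gerbes needed for
the construction.

\section{Fusion and exchange}\label{S:fusion}

We work with the energy spaces $\cL M=H^1(\bbS;M)$ and $\cI
M=H^1([0,\pi];M).$ Let $\cI^{[k]}M$ be the space of $k$-tuples of paths with
common endpoints and put $\bbS_+=[0,\pi],$ $\bbS_-=[-\pi,0].$ The map
\[
\psi:\cI^{[2]}M\longrightarrow\cL M,\qquad
\psi(\gamma,\delta)(t)=\begin{cases}\gamma(t)&t\in\bbS_+\\
\delta(-t)&t\in\bbS_-\end{cases}
\]
is a homeomorphism. A \emph{fusion bundle} is a topological circle bundle
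$K$ over $\cL M$ with a continuous isomorphism
\[
\Phi:K_{\psi(\gamma_1,\gamma_2)}\otimes K_{\psi(\gamma_2,\gamma_3)}
\longrightarrow K_{\psi(\gamma_1,\gamma_3)}\quad\text{over }\cI^{[3]}M
\]
which is associative over $\cI^{[4]}M.$

Recall from \cite{Murray,MS} that a bundle gerbe over $X$ consists of a map
$Y\longrightarrow X$ with local sections and a circle bundle $L$ over
$Y^{[2]}$ with an associative product. Its Dixmier-Douady class in $H^3(X)$
is additive under tensor products and natural under maps of $Y$ covering
maps of $X.$ It vanishes if and only if there is a circle bundle $J$ over
$Y$ with an associative isomorphism $L_{(y',y)}\otimes J_y\longrightarrow
J_{y'}.$

A fusion bundle is thus a bundle gerbe for the endpoint map $\cI
M\longrightarrow M^2.$ We denote its class by $c(K)\in H^3(M^2),$ and the
restriction of this to $\{*\}\times M$ by $\beta(K)\in H^3(M),$ where $*$ is
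any base point. The following is from \cite[\S3]{KM}.

\begin{proposition}\label{P:fus}
The class $c$ is an isomorphism from the group of isomorphism classes of
fusion bundles onto the kernel of restriction $H^3(M^2)\longrightarrow
H^3(\Diag).$
\end{proposition}

\begin{proof}
Constant paths give a section over the diagonal, so $c(K)$ vanishes there.
If $c(K)=0$ then $K_{\psi(\gamma,\delta)}\cong J_\gamma\otimes
J_\delta^{-1},$ compatibly with $\Phi,$ for a bundle $J$ over $\cI M.$ As
$\cI M$ deformation retracts to $M,$ $J$ is pulled back by $\gamma\longmapsto\gamma(0),$
and then $J_\gamma\otimes J_\delta^{-1}$ is the trivial fusion bundle.
Finally, a projective unitary bundle over $M^2$ whose class vanishes on the
diagonal has a section when pulled back to $\cI M.$ The pull-back of its
lifting bundle gerbe by this section is a fusion bundle with the same class.
\end{proof}

Call $c(K)$ \emph{primitive} if it equals
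$\pi_2^*\beta(K)-\pi_1^*\beta(K).$ Since $c(K)$ vanishes on the diagonal,
this holds as soon as it is a sum of classes pulled back from the two
factors.

By a \emph{pointwise section} we mean a section which need not be
continuous. It is \emph{multiplicative} if it is preserved by $\Phi.$
Multiplicative pointwise sections always exist. Indeed, choose a path
$\gamma_0$ for each pair of endpoints and elements $j(\gamma)\in
K_{\psi(\gamma,\gamma_0)},$ and define $s$ by
$\Phi\big(s(\psi(\gamma,\delta))\otimes j(\delta)\big)=j(\gamma).$ The ratio
of two such sections has the form $h(\delta)/h(\gamma)$ for a function $h$
on $\cI M.$

Let $I$ and $J$ be closed arcs in $\bbS$ with disjoint interiors. A
\emph{square} on $(I,J)$ is a quadruple $q=(l_{ab})$ of loops,
$a,b\in\{0,1\},$ such that $l_{0b}=l_{1b}$ outside $I$ and $l_{a0}=l_{a1}$
outside $J.$ The pair $(I,J)$ is \emph{split} if one arc lies in $\bbS_+$
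and the other in $\bbS_-.$ In that case $l_{ab}=\psi(\gamma_a,\delta_b),$ up
to transposing the indices, and the \emph{exchange element}
\begin{equation}\label{E:X}
X(q)=s(l_{00})\otimes s(l_{11})\otimes s(l_{01})^{-1}\otimes s(l_{10})^{-1}
\end{equation}
is the same for all multiplicative pointwise sections $s.$

\begin{definition}\label{D:sym}
A $\Gamma$-\emph{symmetry} of a fusion bundle is an action of $\Gamma$ by
continuous isomorphisms $A_r:K_l\longrightarrow K_{l\circ r}$ such that
\[
A_rX(q)=X(q\circ r)
\]
whenever $q$ is a square on $(I,J)$ and both $(I,J)$ and
$(r^{-1}I,r^{-1}J)$ are split. It is \emph{coherent} if $K$ has a
multiplicative pointwise section which is $\Gamma$-invariant.
\end{definition}

No continuity in $r$ is required. By \eqref{E:X}, any action which fixes a
multiplicative pointwise section is a $\Gamma$-symmetry. Symmetries pass to
tensor products, to inverses and to pull-backs by smooth maps of manifolds.
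For the half turn the condition is a form of the symmetrizing condition of
Waldorf \cite{W-II}. In general it expresses locality on the circle, in the
spirit of the factorization structures of \cite{KV}.

\section{Three cuts}\label{S:three}

\begin{proposition}\label{P:three}
If a fusion bundle $K$ has a $\Gamma$-symmetry and $\Gamma$ is separating
then $c(K)$ is primitive.
\end{proposition}

\begin{proof}
Thickening the three points gives disjoint closed arcs $I_1,I_2,I_3,$ in
cyclic order, and elements $r_i\in\Gamma$ such that $r_i^{-1}I_i$ lies in
one of $\bbS_\pm$ and the images of the other two arcs lie in the other. Let
$Y$ be the space of loops which are constant on each of the three gaps
between the arcs. Such a loop is a triangle $(\alpha_1,\alpha_2,\alpha_3),$
where $\alpha_i\in Y_i=H^1(I_i;M)$ runs from $x_i$ to $x_{i+1},$ with
indices modulo $3.$ So $Y\longrightarrow M^3$ is the fiber product of the
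pull-backs of the three endpoint maps $Y_i\longrightarrow M^2.$

For $l\in Y,$ one half of $l\circ r_i$ is a path $\gamma_i(\alpha_i)\in\cI
M$ depending only on $\alpha_i,$ and the other half depends only on the
other two sides. Define a bundle gerbe over $M^2,$ based on $Y_i,$ by
\[
L_i(\alpha',\alpha)=K_{\psi(\gamma_i(\alpha'),\gamma_i(\alpha))}
\quad\text{or}\quad
L_i(\alpha',\alpha)=K_{\psi(\gamma_i(\alpha),\gamma_i(\alpha'))}
\]
according as $r_i^{-1}I_i$ lies in $\bbS_+$ or in $\bbS_-.$ By naturality
its class $c_i$ is $c(K)$ in the first case. In the second case it is
$-c(K)$ with the two factors of $M^2$ interchanged. If $l'$ is obtained from
$l$ by replacing $\alpha_i$ with $\alpha_i',$ then $\Phi,$ conjugated by
$A_{r_i},$ is an associative isomorphism
\[
t_i:L_i(\alpha_i',\alpha_i)\otimes K_l\longrightarrow K_{l'}.
\]

We claim that $t_i$ and $t_j$ commute. Replacing $\alpha_i$ and $\alpha_j$
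independently produces a square $q$ on $(I_i,I_j).$ Take $k\in K_{l_{00}}$
and elements $a$ of $L_i$ and $b$ of $L_j$ over the two replacements, and
set $k_{10}=t_i(a\otimes k),$ $k_{01}=t_j(b\otimes k).$ Both $q\circ r_i$
and $q\circ r_j$ are squares on split pairs, and by \eqref{E:X}
\begin{align*}
A_{r_i}^{-1}X(q\circ r_i)&=k\otimes t_i(a\otimes k_{01})\otimes
k_{01}^{-1}\otimes k_{10}^{-1},\\
A_{r_j}^{-1}X(q\circ r_j)&=k\otimes t_j(b\otimes k_{10})\otimes
k_{01}^{-1}\otimes k_{10}^{-1}.
\end{align*}
The left sides agree by Definition~\ref{D:sym}, applied to $r_i^{-1}r_j.$
This proves the claim.

The $t_i$ therefore combine to an associative action of $L_1\otimes
L_2\otimes L_3$ on $K|_Y,$ so this bundle gerbe over $M^3$ is trivial:
\[
c_1(x_1,x_2)+c_2(x_2,x_3)+c_3(x_3,x_1)=0\quad\text{in }H^3(M^3).
\]
Here the arguments indicate the projections used to pull back. Restricting
to $x_3=*$ shows that $c_1,$ and hence $c(K),$ is a sum of classes from the
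two factors.
\end{proof}

\section{Holonomy bundles}\label{S:hol}

In this section and the next, a \emph{gerbe} on a manifold $X$ is a smooth
gerbe with connective structure, that is a \v Cech 2-cocycle for the complex
of sheaves $\underline{\UU(1)}\longrightarrow\Omega^1.$ Let $\cA(X)$ be the
group of isomorphism classes of smooth circle bundles with connection. We
use two standard facts \cite{Brylinski}. Gerbes are classified by $H^3(X),$
and the isomorphisms between two isomorphic gerbes, taken up to
2-isomorphism, form a torsor over $\cA(X).$ In particular two
trivializations $\tau,\tau'$ differ by a circle bundle with connection,
written $\tau'/\tau.$

The transgression of a gerbe to loop space is due to Gaw\c edzki
\cite{Gawedzki} and Brylinski \cite{Brylinski}, and its fusion product is
described in \cite{W-II}. The following observation gives a form of it in
which regularity and equivariance are evident.

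\begin{lemma}\label{L:nbhd}
A gerbe is trivial on some neighborhood of the union of the images of any
finite set of energy paths.
\end{lemma}

\begin{proof}
The union $Z$ is compact and has finite one-dimensional Hausdorff measure,
so its covering dimension is at most one \cite[Chapter VII]{HW}. Hence
$\varinjlim H^3(U)=\check H^3(Z)=0,$ the limit being over the neighborhoods
of $Z.$
\end{proof}

Given a gerbe $\cG,$ consider all pairs $(U,\tau)$ with $\tau$ a
trivialization over the open set $U.$ The open sets $\cL U$ cover $\cL X.$
Define $\Tg(\cG)$ by gluing the trivial bundles over these sets, with the
holonomy of $\tau'/\tau$ as the transition function over $\cL(U\cap U').$

Holonomy is multiplicative under fusion, invariant under Lipschitz monotone
reparameterizations of degree one, and inverted by reflection. So we may
define $\Phi$ to be multiplication in any chart $(U,\tau)$ containing the
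three paths. Reparameterizations act in the charts by the identity, or by
inversion if they reverse orientation. The construction is natural in $X$
and respects tensor products. An isomorphism of gerbes induces an
isomorphism of the bundles $\Tg$ which preserves all this structure and is
given by holonomies in the charts.

\begin{proposition}\label{P:hol}
The bundle $\Tg(\cG)$ is a fusive circle bundle in the sense of
\cite[\S3]{KM}, and the action of every $\Gamma$ on it is a coherent
symmetry. If $\beta$ is the class of $\cG$ then
$c(\Tg(\cG))=\pi_2^*\beta-\pi_1^*\beta.$
\end{proposition}

\begin{proof}
Holonomy is lithe \cite[Appendix B]{KM}. The sets $\cL U$ are open and
reparameterization-invariant, and in the charts over them both fusion and
reparameterization are trivial. This gives the conditions FB.i)--iv) of
\cite{KM}.

Any finite set of loops lies in one chart, by Lemma~\ref{L:nbhd}, and there
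the constant section is invariant and multiplicative. Invariance and
multiplicativity are closed conditions, each involving at most three
coordinates of the compact space $\prod_l\Tg(\cG)_l.$ So they can all be
satisfied at once, which is coherence.

To compute the class, choose trivializations $\tau_i$ over a cover $U_i,$ so
that the $N_{ik}=\tau_k/\tau_i$ are transition bundles for $\cG.$ For a path
$\gamma$ from $x\in U_i$ to $y\in U_j,$ and a trivialization $\tau$ near
$\gamma,$ put
\[
J^{ij}_\gamma=(\tau/\tau_i)_x^{-1}\otimes(\tau/\tau_j)_y.
\]
Parallel transport in $\tau'/\tau$ along $\gamma$ identifies the results for
$\tau$ and $\tau',$ so $J^{ij}$ is a circle bundle. For two paths with the
same ends, a common $\tau$ trivializes $J^{ij}_\gamma\otimes
(J^{ij}_\delta)^{-1},$ and this trivialization changes with $\tau$ by the
holonomy around $\psi(\gamma,\delta).$ Thus, up to a universal inversion,
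$J^{ij}$ trivializes the bundle gerbe $\Tg(\cG)$ over $U_i\times U_j.$ The
transition bundles are $J^{ij}\otimes(J^{kl})^{-1}=N_{ik}^{-1}\boxtimes
N_{jl}.$ This proves the formula up to a universal sign, and we choose the
direction of the holonomy in the definition of $\Tg$ to make the sign
positive.
\end{proof}

\section{Fusion loop-spin structures}\label{S:loopspin}

We write the action of $G$ on $F$ on the left, and use $m$ both for it and
for the product in $G.$ By Proposition~\ref{P:mult} there is a gerbe $\cG$
on $G$ of class $\lambda$ with an associative isomorphism
$\cG\boxtimes\cG\longrightarrow m^*\cG.$ This induces an associative product
on $E=\Tg(\cG),$ which is therefore a central extension of $\cL G,$ and the
product commutes with fusion and reparameterization. This is the
construction of the level $\lambda$ extension in \cite{BM}. For $\Spin(n),$
$n\ge5,$ and the generator $\lambda$ it is the basic extension.

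The fusion product and the action on $E$ involve no choice. Two
multiplicative fusion products, or two lifts of a reparameterization to a
homomorphism of $E,$ differ by a continuous character of $\cI^{[3]}G$ or of
$\cL G.$ These are connected Banach Lie groups with perfect Lie algebras, so
such characters are trivial.

\begin{definition}
A \emph{fusion loop-spin structure} is a fusion bundle $D$ over $\cL F$ with
a continuous isomorphism
\[
\mu:E_g\otimes D_l\longrightarrow D_{gl}\quad\text{over }\cL G\times\cL F
\]
which is an action of $E$ and intertwines the fusion isomorphisms. An
\emph{equivalence} is a continuous isomorphism intertwining $\mu$ and
$\Phi.$ The structure is $\Gamma$-\emph{symmetric} if $D$ has a
$\Gamma$-symmetry which, together with the action of $\Gamma$ on $E,$
commutes with $\mu.$ It is \emph{coherent} if this symmetry is. Its
\emph{Dixmier-Douady class} is $\beta(D)\in H^3(F).$
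\end{definition}

\begin{proof}[Proof of part \textup{(iii)} of the Theorem]
Let $\sigma\in\strC(F).$ Proposition~\ref{P:mult} gives a gerbe $\cS$ on $F$
of class $\sigma$ and an isomorphism $\cG\boxtimes\cS\longrightarrow m^*\cS$
which is an associative action. Put $D_\sigma=\Tg(\cS).$ The induced
isomorphism $\mu$ is associative and commutes with fusion and with all
reparameterizations. It is lithe because it is given by holonomies in the
charts. With Proposition~\ref{P:hol} this shows that $D_\sigma$ satisfies
the conditions LS.i)--iii) of \cite[\S5]{KM}, that it is coherent and
$\Gamma$-symmetric for every $\Gamma,$ and that $\beta(D_\sigma)=\sigma.$
\end{proof}

Next we classify the structures without any symmetry. The first two steps
follow \cite[\S5]{KM}.

\begin{proposition}\label{P:torsor}
The Dixmier-Douady class maps the equivalence classes of fusion loop-spin
structures onto $\strC(F).$ If there are any, they form a torsor over the
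group of fusion bundles on $\cL M,$ acting by $D\longmapsto
D\otimes\pi_F^*K.$ Each fiber of the map to $\strC(F)$ is a torsor over
$\widetilde H^3(M\wedge M),$ so the map is bijective if $H_1(M)=0.$
\end{proposition}

\begin{proof}
Fix $f_0\in F.$ Fusion trivializes the fiber of $D$ at the constant loop
$f_0.$ Then $\mu$ identifies $E,$ as a fusion bundle, with the pull-back of
$D$ by $g\longmapsto gf_0.$ So $\beta(D)$ restricts to $\beta(E)=\lambda$ on
this fiber of $F$ and lies in $\strC(F).$ Surjectivity follows from part
(iii).

Since $G$ is connected, $\cI^{[k]}F\longrightarrow\cI^{[k]}M$ is a principal
$\cI^{[k]}G$-bundle. For two structures, the isomorphisms $\mu$ define an
action of $\cL G$ on $D_1\otimes D_2^{-1}$ which is compatible with fusion.
Hence $D_1\otimes D_2^{-1}=\pi_F^*K$ for a fusion bundle $K$ over $\cL M,$
and equivalences $D_2\longrightarrow D_1$ are the same as continuous
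multiplicative sections of $K.$ Conversely $D_2\otimes\pi_F^*K$ is a fusion
loop-spin structure for any $K.$ By naturality
\begin{equation}\label{E:shift}
c(D_1)=c(D_2)+(\pi_F\times\pi_F)^*c(K),\qquad
\beta(D_1)=\beta(D_2)+\pi_F^*\beta(K).
\end{equation}

So a fiber is a torsor over the group of $K$ with $\beta(K)=0.$ Now
$H^3(M^2)=\pi_1^*H^3(M)\oplus\pi_2^*H^3(M)\oplus\widetilde H^3(M\wedge M).$
In $c(K)$ the second component is $\beta(K),$ and by Proposition~\ref{P:fus}
the second and third components are arbitrary and determine the first. This
identifies the group with $\widetilde H^3(M\wedge M).$ If $H_1(M)=0$ then
the reduced homology of $M\wedge M$ starts in degree four.
\end{proof}

\begin{proof}[Proof of part \textup{(i)} of the Theorem]
The map is onto by part (iii). Suppose $D_1$ and $D_2$ are
$\Gamma$-symmetric and $\beta(D_1)=\beta(D_2).$ By
Proposition~\ref{P:three}, applied to the manifold $F,$ we have
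$c(D_1)=c(D_2).$ The fiber of $\pi_F\times\pi_F$ is 2-connected, so
pull-back by it is injective on $H^3$ and \eqref{E:shift} gives $c(K)=0.$
Thus $K$ is trivial by Proposition~\ref{P:fus}, and $D_1$ is equivalent to
$D_2.$ A class in $H^3(M)$ acts by the tensor product with the holonomy
bundle of a gerbe representing it, and the bijection is equivariant by
\eqref{E:shift}.
\end{proof}

\section{Groups which do not separate}\label{S:fail}

Let $M=\bbR^n/\bbZ^n$ with $n\ge3,$ and write $e(x)=\exp(2\pi ix).$ For a
path or loop, a dot will denote the first three components of the velocity.
The displacement $\xi(\gamma)=\int_0^\pi\dot\gamma\,dt\in\bbR^3$ is
determined modulo $\bbZ^3$ by the endpoints of $\gamma.$ Writing $[ijk]$ for
$\det(\xi_i,\xi_j,\xi_k),$ with $\xi_i=\xi(\gamma_i),$ we have
\begin{equation}\label{E:det}
[123]-[023]+[013]-[012]=\det(\xi_1-\xi_0,\xi_2-\xi_0,\xi_3-\xi_0)\in\bbZ
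\end{equation}
on $\cI^{[4]}M.$ So multiplication by $e(2[123])$ makes the trivial circle
bundle over $\cL M$ into a fusion bundle $K_0.$

\begin{lemma}\label{L:K0}
No non-zero multiple of $c(K_0)$ is primitive.
\end{lemma}

\begin{proof}
The bundle gerbe $K_0$ is pulled back, by the first three components of
$(x,y)\longmapsto y-x,$ from the bundle gerbe over $\bbT^3$ which is based
on $\bbR^3$ and has the same product. On the fiber powers of
$\bbR^3\longrightarrow\bbT^3$ all the $d\xi_i$ are equal to one
vector-valued form $dz.$ Let
\[
a(\xi_1,\xi_2)=\det(\xi_1,\xi_2,dz),\qquad
b(\xi)=\sum_{i,j,k}\epsilon_{ijk}\,\xi^i\,dz^j\wedge dz^k,
\]
where superscripts denote components. Then
\[
d[123]=a(\xi_1,\xi_2)+a(\xi_2,\xi_3)-a(\xi_1,\xi_3),\qquad
da(\xi_1,\xi_2)=b(\xi_1)-b(\xi_2).
\]
Up to signs, $2a$ is therefore a connection with curving $2b$ and curvature
$2\,db=12\,dz^1\wedge dz^2\wedge dz^3.$ Hence $c(K_0)$ takes the value
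$\pm12$ on the 3-torus in $M^2$ on which $x$ runs over the third coordinate
circle and $y$ runs over the first two. Classes pulled back from either
factor vanish on this torus.
\end{proof}

\begin{proposition}\label{P:fail}
If $\Gamma$ is not separating then $K_0$ has a $\Gamma$-symmetry.
\end{proposition}

\begin{proof}
We change the trivialization of $K_0$ so that the trivial action becomes a
symmetry.

First we compute the exchange elements. Let $l_{ab}=\psi(\gamma_a,\delta_b)$
be a square on $(I,J)$ with $I\subset\bbS_+$ and $J\subset\bbS_-.$ Put
\[
v_1=\dot l_{10}-\dot l_{00},\qquad v_2=\dot l_{01}-\dot l_{00},\qquad
v_3=\dot l_{00}+\tfrac12(v_1+v_2).
\]
So $v_1$ is supported in $I,$ $v_2$ is supported in $J,$ and their integrals
$m_1,m_2$ lie in $\bbZ^3.$ By \eqref{E:det} the function
$e\big({-2}\det(\xi(\gamma_0),\xi(\gamma),\xi(\delta))\big)$ is a
multiplicative section over the loops $\psi(\gamma,\delta)$ made of paths
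with the same ends as $\gamma_0.$ Since $m_2=\xi(\delta_0)-\xi(\delta_1),$
it gives $X(q)=e\big(\det(m_1,m_2,2\xi(\gamma_0))\big).$ Let
$\varepsilon=\pm1$ on $\bbS_\pm.$ Then
\[
\int\varepsilon v_3=\xi(\gamma_0)+\xi(\delta_0)+\tfrac12(m_1-m_2),
\qquad\xi(\gamma_0)-\xi(\delta_0)\in\bbZ^3,
\]
and so
\begin{equation}\label{E:X0}
X(q)=e\Big(\int_{\bbS^3}\varepsilon(u)
\det\big(v_1(s),v_2(t),v_3(u)\big)\,ds\,dt\,du\Big).
\end{equation}

Next we construct an invariant kernel. For a triple $(p_1,p_2,p_3)\in\bbS^3$
let $a_i=1$ if $p_i$ is isolated from the other two points by a cut of
$\Gamma,$ and let $a_i=0$ otherwise. These are $\Gamma$-invariant Borel
functions, since each set $\{a_i=1\}$ is open. The hypothesis says that
$a_1+a_2+a_3\le2,$ so we may define
\[
b_i=1-\frac{3(1-a_i)}{3-a_1-a_2-a_3},\qquad
\Lambda(p_1,p_2,p_3)=\tfrac23(b_2-b_1).
\]
Then $b_1+b_2+b_3=0,$ and $b_i=1$ whenever $a_i=1.$ It follows that the
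bounded invariant function $\Lambda$ is antisymmetric in its first two
arguments and that
\begin{equation}\label{E:Lambda}
\Lambda(s,t,u)+\Lambda(u,t,s)=2\quad\text{if a cut isolates $t$ from $s$
and $u$.}
\end{equation}

Discard the points $0$ and $\pi,$ and for $s\in\bbS_+,$ $t\in\bbS_-$ set
\[
\Theta(s,t,u)=\Lambda(s,t,u)-\varepsilon(u).
\]
Apply \eqref{E:Lambda} to the cut $\{0,\pi\}.$ If $u\in\bbS_+$ it gives
$\Theta(s,t,u)+\Theta(u,t,s)=0.$ If $u\in\bbS_-$ it gives
\[
\Theta(s,t,u)+\Theta(s,u,t)=2-\Lambda(t,s,u)-\Lambda(u,s,t)=0.
\]
Thus $\Theta$ extends to a bounded, totally antisymmetric function on
$\bbS^3$ which vanishes when all three points lie in the same half. The
trilinear form
\[
B(w_1,w_2,w_3)=\int_{\bbS^3}\Theta(s,t,u)
\det\big(w_1(s),w_2(t),w_3(u)\big)\,ds\,dt\,du
\]
is then symmetric and bounded on $L^2.$ So $Q(l)=\frac16B(\dot l,\dot l,\dot
l)$ is continuous on $\cL M$ and
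\[
Q(l_{00})+Q(l_{11})-Q(l_{01})-Q(l_{10})=B(v_1,v_2,v_3).
\]

Transport the fusion isomorphism of $K_0$ by multiplication by $e(Q).$ By
\eqref{E:X0} the exchange elements become
\begin{equation}\label{E:X1}
X(q)=e\Big(\int_{\bbS^3}\Lambda(s,t,u)
\det\big(v_1(s),v_2(t),v_3(u)\big)\,ds\,dt\,du\Big).
\end{equation}
This expression is symmetric in $v_1$ and $v_2,$ so it is also valid when
$I\subset\bbS_-$ and $J\subset\bbS_+.$ Replacing $q$ by $q\circ r$ pulls
back the 1-forms $v_i(t)\,dt$ by $r.$ Since $\Lambda$ is
$\Gamma$-invariant, \eqref{E:X1} does not change. Hence the trivial action
is a $\Gamma$-symmetry.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of the Theorem]
Let $K$ be the tensor product of $K_0$ with the holonomy bundle of a gerbe
of class $-\beta(K_0).$ Then $K$ has a $\Gamma$-symmetry and $\beta(K)=0,$
while $c(K)$ has infinite order by Lemma~\ref{L:K0}. By
Proposition~\ref{P:torsor}, the structures $D_\sigma\otimes\pi_F^*K^j,$
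$j\in\bbZ,$ are pairwise inequivalent. They are all $\Gamma$-symmetric and
have class $\sigma.$
\end{proof}

We now compare this with \cite{KM}. A fusive circle bundle is there defined
to be a lithe bundle with a lithe fusion isomorphism and a locally trivial
action of the reparameterization semigroup. The only compatibility required,
FB.iv), is that $\Phi$ commute with reparameterizations of the three paths
which fix their endpoints. The tensor product of a fusive loop-spin
structure with a fusive bundle pulled back from $\cL M$ is again a fusive
loop-spin structure.

\begin{proposition}\label{P:KM}
Let $D$ be a fusive loop-spin structure, in the sense of \cite{KM}, on a
spin manifold $M$ of dimension $n\ge5.$
\begin{enumerate}
\item[(a)] If $M=\bbT^n$ there are infinitely many fusive loop-spin
structures with the same Dixmier-Douady class as $D,$ no two of which are
even continuously equivalent.
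\item[(b)] For any $M$ there is a fusive loop-spin structure which is
continuously equivalent to $D,$ but not by a lithe isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), give $K_0$ the trivial action of the reparameterization semigroup.
Its fusion isomorphism depends only on the displacements $\xi(\gamma_i),$ so
FB.iv) holds. Locally it is the exponential of the integral of a constant
1-form along $\gamma_1,$ so it is lithe on the space of paths. Thus $K_0$ is
fusive, hence so is the bundle $K$ in the proof of (ii), and the structures
$D\otimes\pi_F^*K^j$ are as required.

For (b), take 1-forms $\omega,\omega'$ on $M$ which have disjoint supports
and are not closed. Let $K$ be the trivial bundle, with trivial action and
with fusion given by
\[
\exp\Big(i\int_{\psi(\gamma_1,\gamma_2)}\omega\cdot
\int_{\psi(\gamma_2,\gamma_3)}\omega'\Big).
\]
This is fusive. It has the continuous multiplicative section $\exp(-if),$
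where $f(\psi(\gamma,\delta))=\big(\int_\gamma\omega-\int_\delta\omega\big)
\int_\delta\omega'.$ So $D\otimes\pi_F^*K$ is continuously equivalent to
$D.$

A lithe equivalence would be a lithe multiplicative section, locally
$\exp(-ig),$ of $\pi_F^*K.$ We keep the same notation for $f$ and the forms
pulled back to $F.$ The ratio of two multiplicative sections is
$h(\delta)/h(\gamma),$ so $g$ and $f$ have the same mixed second derivatives
in $\gamma$ and $\delta.$ At a smooth loop $l,$ with velocity $l',$ the
kernel of the second derivative of $g$ is therefore
\[
-\iota_{l'(s)}d\omega\otimes\iota_{l'(t)}d\omega'\quad
\text{for }0<s<\pi<t<2\pi.
\]
For a lithe function this kernel is symmetric, and smooth away from the
diagonal of $\bbS^2$ \cite[Appendix A]{KM}. Approaching $(s,t)=(0,\pi)$
through the two quadrants in which $s$ and $t$ lie in opposite halves gives
\[
\iota_{l'(0)}d\omega\otimes\iota_{l'(\pi)}d\omega'
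=\iota_{l'(0)}d\omega'\otimes\iota_{l'(\pi)}d\omega.
\]
If $l$ is chosen so that the left side is non-zero then the right side
vanishes, because the supports are disjoint. This is a contradiction.
\end{proof}

The failure in (a) does not depend on how litheness is interpreted, since it
also occurs with a locally constant $\Phi.$ On the parallelizable manifold
$M=\bbR P^3\times\bbR P^3$ let $\chi,\chi'\in H^1(M;\bbZ_2)$ be the
generators from the two factors, and give the trivial bundle the fusion
isomorphism $(-1)^{\chi(\psi(\gamma_1,\gamma_2))\chi'(\psi(\gamma_2,\gamma_3))}.$
Its class is the integral Bockstein of
$(\pi_2^*\chi-\pi_1^*\chi)(\pi_2^*\chi'-\pi_1^*\chi').$ On $(\bbR
P^3\times*)\times(*\times\bbR P^3)$ this reduces modulo two to
$\chi^2\chi'+\chi\chi'^2,$ so it is not primitive.

The step of \cite[\S3]{KM} which these examples contradict is the assertion
that a fusive bundle has a figure-of-eight structure. That isomorphism is
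built using rotations, and the axioms do not make it compatible with $\Phi.$

\section{Rotations of odd order}\label{S:odd}

Let $\Str(F)$ be the groupoid whose objects are the bundle gerbes over $F$
with class in $\strC(F),$ and whose morphisms are isomorphism classes of
stable isomorphisms. Its isomorphism classes are $\strC(F)$ and its
automorphism groups are $H^2(F)=H^2(M).$ For the spin frame bundle it is a
model for string structures and their isomorphisms up to homotopy, compare
\cite{Redden,W-equiv}. Restricting a fusion loop-spin structure to the paths
starting at $f_0$ gives an object of $\Str(F),$ which is the regression of
\cite{W-II}. An equivalence gives a morphism, and this depends only on its
homotopy class. We show that this is the equivalence of part (iv).

Throughout the section $\Gamma$ is the group of rotations of odd order
$k\ge3,$ and $\theta=\pi/k.$ The $2k$ multiples of $\theta$ will be called
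\emph{vertices}. As $k$ is odd, the cuts of $\Gamma$ are all the pairs of
opposite vertices. The dihedral group $W$ generated by $\Gamma$ and
$t\longmapsto-t$ permutes the $2k$ arcs between adjacent vertices simply
transitively. Let $\sgn w=\pm1$ record the orientation of $w\in W.$

Put $P=H^1([0,\theta];M)$ and $l_w=(l\circ w)|_{[0,\theta]}\in P.$ For any
function $u:P\longrightarrow\UU(1)$ define
\[
\Pi u(l)=\prod_{w\in W}u(l_w)^{\sgn w}.
\]
This is $\Gamma$-invariant. It is also multiplicative under fusion, since on
$\psi(\gamma,\delta)$ it has the form $h(\gamma)/h(\delta).$ Each vertex
occurs as the same end of two arcs with opposite signs. So any factor which
depends only on one endpoint of the path cancels from such a product.

Consider formal integer combinations of continuous families of loops over
some parameter space. We write $\sim$ for equality modulo the families
\[
\psi(\gamma_1,\gamma_2)+\psi(\gamma_2,\gamma_3)-\psi(\gamma_1,\gamma_3)
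\quad\text{and}\quad l\circ r-l,\quad r\in\Gamma.
\]
Suppose that $\sum n_al_a\sim0.$ If $s$ is an invariant multiplicative
pointwise section of a fusion bundle with $\Gamma$-symmetry, then
$\bigotimes s(l_a)^{n_a}$ is a continuous function of the parameter, because
$\Phi$ and the $A_r$ are continuous. If $f$ is an invariant multiplicative
function then $\prod f(l_a)^{n_a}=1.$

From the first family, $\psi(\gamma,\gamma)\sim0$ and
$\psi(\delta,\gamma)\sim-\psi(\gamma,\delta).$ Hence $l\circ w\sim(\sgn w)l$
for $w\in W,$ and a loop symmetric under reflection in a vertex is $\sim0.$
Also $l_{00}+l_{11}\sim l_{01}+l_{10}$ for a square on two arcs which lie on
opposite sides of a cut of $\Gamma.$

Let $Y\subset P$ consist of the paths ending at $*.$ For $\alpha\in P$ and
$p,q\in Y$ with $p(0)=\alpha(0)$ and $q(0)=\alpha(\theta),$ define the
triangle
\[
\Delta(p,\alpha,q)(t)=\begin{cases}p(-t)&-\theta\le t\le0\\
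\alpha(t)&0\le t\le\theta\\ q(t-\theta)&\theta\le t\le2\theta\\
*&\text{otherwise.}\end{cases}
\]
Let $\tilde p\in\cI M$ be $p$ extended by the constant $*,$ and put $\hat
q(t)=\tilde q(\pi-t).$

\begin{lemma}\label{L:rel}
In continuous families,
\begin{equation}\label{E:R1}
\Delta(p',\alpha,q')\sim\Delta(p,\alpha,q)+\psi(\tilde p,\tilde p')
+\psi(\hat q,\hat q').
\end{equation}
Given a loop $l,$ and for each vertex $v$ a path $p_v\in Y$ starting at
$l(v),$
\begin{equation}\label{E:R2}
l\sim\sum_{w\in W}(\sgn w)\,\Delta(p_{w(0)},l_w,p_{w(\theta)}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta(p,\alpha,q)=\psi(\gamma,\tilde p)$ with $\gamma$ independent
of $p.$ If $r\in\Gamma$ is the rotation by $\theta-\pi$ then
$\Delta(p,\alpha,q)\circ r=\psi(\gamma',\hat q)$ with $\gamma'$ independent
of $q.$ Changing $p$ and then $q$ gives \eqref{E:R1}.

For \eqref{E:R2} we use inclusion-exclusion, as in the proof of the
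Hammersley-Clifford theorem in \cite{Grimmett}. For a set $S$ of vertices
define a loop $l^S$ as follows. It equals $l$ on each arc with both ends in
$S,$ equals $p_v(|t-v|)$ on each arc with exactly one end $v$ in $S,$ and
equals $*$ on the remaining arcs. Then
\[
l=\sum_Sd_S,\qquad d_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}l^{S'}.
\]
Adding a vertex to $S'$ changes $l^{S'}$ only on the two arcs adjacent to
that vertex. Two vertices which are not adjacent lie strictly on opposite
sides of a cut. If $S$ contains two such vertices then $d_S$ is a sum of
alternating sums over squares across that cut, so $d_S\sim0.$ The remaining
sets $S$ are the empty set, the single vertices and the adjacent pairs. The
loops $l^\emptyset$ and $l^{\{v\}}$ are symmetric under a reflection, so are
$\sim0.$ It follows that $l$ is equivalent to the sum of the $l^S$ over the
adjacent pairs $S=\{w(0),w(\theta)\}.$ For such a pair $l^S\circ
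w=\Delta(p_{w(0)},l_w,p_{w(\theta)}).$
\end{proof}

\begin{proposition}\label{P:section}
A fusion bundle $K$ with a coherent $\Gamma$-symmetry and $\beta(K)=0$ has a
continuous section which is invariant and multiplicative.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:three}, $c(K)=0,$ so $K$ has a continuous
multiplicative section $s_0.$ Let $s$ be an invariant multiplicative
pointwise section. Then $s_0=s\cdot h(\delta)/h(\gamma)$ at
$\psi(\gamma,\delta),$ for some function $h.$ Define a pointwise section of
$\Delta^*K$ by
\[
s_1(p,\alpha,q)=h(\tilde p)\,h(\hat q)\,s\big(\Delta(p,\alpha,q)\big).
\]
By \eqref{E:R1} and the continuity of $s_0,$ the quotient
$s_1(p',\alpha,q')\otimes s_1(p,\alpha,q)^{-1}$ is continuous in all the
variables. The projection $(p,\alpha,q)\longmapsto\alpha$ has local
sections, so this is continuous descent data. It defines a circle bundle $J$
over $P,$ and $s_1$ descends to a pointwise section of $J.$

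Since $P$ deformation retracts to $M,$ we have $J\cong\ev(0)^*J_0$ for a
bundle $J_0$ over $M.$ Choose a pointwise section $j$ of $J_0,$ and let $u$
be the function on $P$ for which $us_1$ corresponds to $j\circ\ev(0).$ Then
\[
u(\alpha)\,s_1(p,\alpha,q)\otimes j(\alpha(0))^{-1}
\]
is continuous. Evaluate it on the triangles in \eqref{E:R2} and take the
alternating product. The factors $h$ and $j$ cancel, and \eqref{E:R2} shows
that $\Pi u(l)\,s(l)$ is a continuous function of $l$ and the $p_v.$ The
$p_v$ can be chosen locally to depend continuously on $l.$ So $\Pi u\cdot s$
is a continuous section, and it is invariant and multiplicative because both
factors are.
\end{proof}

A continuous multiplicative function $f:\cL M\longrightarrow\UU(1)$ is
descent data for the trivial bundle over $\cI M,$ so it defines a circle
bundle $N_f$ over $M^2.$

\begin{proposition}\label{P:aut}
The Chern class of $N_f|_{\{*\}\times M}$ is an isomorphism from the group
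of path components of the continuous, $\Gamma$-invariant, multiplicative
functions onto $H^2(M).$
\end{proposition}

\begin{proof}
The map is a homomorphism and is constant on homotopy classes. It is onto,
because the holonomy of a circle bundle $N$ with connection gives
$N_f\cong(N^{-1}\boxtimes N)^{\pm1}.$

The cocycles $f(\psi(\tilde p,\tilde p'))$ and $f(\psi(\hat q,\hat q')),$ for
the map $\ev(0):Y\longrightarrow M,$ define the restrictions of $N_f$ to
$M\times\{*\}$ and to $\{*\}\times M.$ By \eqref{E:R1}, with $\alpha$
constant, $f\circ\Delta$ trivializes the tensor product of these two
bundles. So if the second is trivial then both are. There are then
continuous functions $h_0,h_1$ on $Y$ with
\[
f(\psi(\tilde p,\tilde p'))=h_0(p')/h_0(p),\qquad
f(\psi(\hat q,\hat q'))=h_1(q')/h_1(q).
\]
By \eqref{E:R1}, $u(\alpha)=f(\Delta(p,\alpha,q))/(h_0(p)h_1(q))$ is a
well-defined continuous function on $P,$ and by \eqref{E:R2}, $f=\Pi u.$
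Write $u(\alpha)=u_0(\alpha(0))\exp(i\eta(\alpha)),$ with $u_0$ and the real
function $\eta$ continuous. Then $f=\Pi\exp(i\eta),$ and
$\Pi\exp(it\eta),$ $0\le t\le1,$ joins $1$ to $f$ through invariant
multiplicative functions.
\end{proof}

\begin{proof}[Proof of part \textup{(iv)} of the Theorem]
The structures $D_\sigma$ are coherent, so regression is essentially
surjective.

Let $D_1$ and $D_2$ be coherent with the same class, and write $D_1\otimes
D_2^{-1}=\pi_F^*K,$ so $\beta(K)=0.$ The action of $\Gamma$ commutes with
$\mu$ and therefore descends to $K.$ To see that it is coherent, choose a
point of $F$ over each point of $M,$ and then a lift of each $\alpha\in P$
joining the chosen points. Lifting the arcs $l_w$ separately defines a
discontinuous lift $\cL M\longrightarrow\cL F$ which commutes with $W$ and
preserves fusion triples. It pulls an invariant multiplicative pointwise
section of $D_1\otimes D_2^{-1}$ back to one of $K.$
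Proposition~\ref{P:section} now gives a $\Gamma$-equivariant equivalence
$D_2\longrightarrow D_1.$ So regression is bijective on isomorphism classes.

An equivariant automorphism of a structure is multiplication by an $\cL
G$-invariant function, hence by the pull-back of a continuous,
$\Gamma$-invariant, multiplicative function $f$ on $\cL M.$ Its image in
$\Str(F)$ is the pull-back to $F$ of $N_f|_{\{*\}\times M},$ up to
inversion, where $*=\pi_F(f_0).$ By Proposition~\ref{P:aut}, and since
$\pi_F^*$ is an isomorphism on $H^2,$ regression is bijective on
automorphism groups. It is therefore an equivalence of groupoids.
\end{proof}

\appendix
\section{Multiplicative gerbes}

The following is known in various forms, see \cite{BM,W-equiv}. We include a
proof which covers all $G$ and $\lambda$ considered here. Gerbes have
connective structures, as in \S\ref{S:hol}, and their isomorphisms are taken
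up to 2-isomorphism.

\begin{lemma}\label{L:exact}
Let $X_p=G^p$ or $X_p=G^p\times F,$ the nerve of $G$ or of its action on
$F.$ The complex $\cA(X_\bullet),$ with the alternating sum of the face maps
as differential, is exact in degrees $p\ge2.$
\end{lemma}

\begin{proof}
Let $\Omega^1_\bbZ$ denote the closed 1-forms with integral periods. On each
$X_p$ there are natural exact sequences
\begin{gather*}
0\longrightarrow\Omega^0/\bbR\longrightarrow\Omega^1_\bbZ\longrightarrow
H^1\longrightarrow0,\qquad
0\longrightarrow\Omega^1/\Omega^1_\bbZ\longrightarrow\cA\longrightarrow
H^2\longrightarrow0.
\end{gather*}
Since $G$ is 2-connected, the cosimplicial groups $\bbR,$ $H^1(X_\bullet)$
and $H^2(X_\bullet)$ are constant, so their complexes are exact in positive
degrees. For $X_p=G^p\times F=F^{[p+1]}$ the complexes $\Omega^q(X_\bullet)$
are exact in positive degrees, by \cite{Murray}. For $X_p=G^p$ the
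cohomology of $\Omega^q(X_\bullet)$ in degree $p$ is the continuous
cohomology $H^{p-q}_c(G;S^q\mathfrak g^*),$ by \cite{Bott}. This vanishes
for $p\ne q$ because $G$ is compact. In both cases the long exact sequences
show that $\Omega^1_\bbZ(X_\bullet)$ is exact in positive degrees, and then
that $(\Omega^1/\Omega^1_\bbZ)(X_\bullet)$ and $\cA(X_\bullet)$ are exact in
degrees $p\ge2.$
\end{proof}

\begin{proposition}\label{P:mult}
A gerbe $\cG$ on $G$ of class $\lambda$ has an associative isomorphism
$\cG\boxtimes\cG\longrightarrow m^*\cG.$ Given this, any gerbe $\cS$ on $F$
with class $\sigma\in\strC(F)$ has an isomorphism
$\cG\boxtimes\cS\longrightarrow m^*\cS$ which is an associative action.
\end{proposition}

\begin{proof}
For connected $X$ we have $H^3(G\times X)=H^3(G)\oplus H^3(X).$ Hence
$m^*\lambda=\lambda\times1+1\times\lambda$ and
$m^*\sigma=\lambda\times1+1\times\sigma,$ so isomorphisms of both kinds
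exist.

The two composites of the first over $G^3$ differ by an element of
$\cA(G^3).$ Comparing the five bracketings of a fourfold product shows that
this is a cocycle, and changing the isomorphism by an element of $\cA(G^2)$
changes the cocycle by its coboundary. By Lemma~\ref{L:exact} the
isomorphism can be made associative. The failure of associativity of the
second isomorphism is then, in the same way, a cocycle in $\cA(G^2\times
F).$ By Lemma~\ref{L:exact} it can be removed by an element of $\cA(G\times
F).$
\end{proof}

\end{document}
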